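\documentclass[12pt]{article}
\title{A short proof that linear-activity automaton groups are amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{question*}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\tree}{\mathbb T}
\newcommand{\id}{\mathtt{1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ang}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\maketitle

\begin{abstract}
  We give a short elementary proof of the theorem of Amir, Angel and
  Vir\'ag that automaton groups of linear activity are amenable. The proof
  exhibits a random tree automorphism whose law is almost invariant: its
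  sections at one level are chosen independently. It uses no random walks,
  mother groups, germs or extensive amenability.
\end{abstract}

\section{Introduction}

Finite automata acting on rooted trees provide some of the simplest
amenable groups that cannot be built from finite and abelian ones. Proofs
of their amenability tend to be much less simple than their definitions.
The aim of this paper is to treat all groups of linear activity directly
from the criteria of F{\o}lner and Reiter. Familiar members of this class
are:

\begin{description}
\item{\it The Grigorchuk group}, which is amenable because its growth is
  subexponential \citep{Grigorchuk84}.
\item{\it The Basilica group}, which has exponential growth, and for which
  \citet{BV05} introduced a method based on random walks.
\end{description}

\citet{Sidki00} classified automata by their {\bf activity}, the number of
subtrees at level $n$ on which a state has a nontrivial section. This
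number grows polynomially or exponentially in $n$. The following problem of
Sidki is recorded in \citet*{AAV}.

\begin{question*}
  Must an automaton of polynomial activity generate an amenable group?
\end{question*}

\citet*{BKN} gave a positive answer for bounded activity. We give a new
proof of the next case, which is the main result of \citet{AAV}. The
bounded case is not assumed; it is included in what we prove.

\begin{maintheorem}[Amir, Angel and Vir\'ag]\label{T:main}
  A group generated by an automaton of at most linear activity is amenable.
\end{maintheorem}

\begin{example*}
  The {\bf long-range group} acts on the binary tree, with generators
  $a=\ang{a,b}$ and $b=\ang{b,\id}(01)$. Here the brackets list the two
  first-level sections. At level $n$ the activity of $b$ is $1$ and that of
  $a$ is $n+1$.
\end{example*}

The original proof embeds the group in a mother group and shows that a
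particular random walk there has zero asymptotic entropy. A shorter proof,
and the one closest to ours, is due to \citet*{JNS}. They use recurrence of
a Schreier graph to build almost invariant product vectors indexed by an
orbit in the boundary of the tree. A lemma of \citet{JM} converts these
into an invariant mean on the finite subsets of the orbit. That mean is
lifted to a space of configurations of germs, and the stabilizers of
configurations are then shown to be amenable. The resulting criterion is
applied twice, first to bounded and then to linear activity.
\citet{JMMS} developed the method under the name of extensive amenability,
and \citet{AAV2} supplied the resistance bounds that extend it to quadratic
activity.

Our proof keeps the analytic idea of \citet{JNS}: when the factors of a
product are rotated through slowly varying angles, the loss is a product of
cosines, and so is controlled by a Dirichlet energy. The new step is to
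take the product over the \emph{sections at a finite level}. It is then
already a probability measure on the automorphism group of the tree, and
Reiter's criterion applies at once. The means on finite subsets, the
configurations of germs and their stabilizers all drop out of the argument.

Here is the criterion that results. After a change of alphabet, the
automaton is {\bf triangular}: its states are ordered so that sections
never increase, and each nontrivial state has at most one loop (see
Section~\ref{s:automata}). Let $A$ be such an automaton, with $N$ states
and alphabet $X$. A {\bf cutoff} for $A$ is a function
$\theta:X^n\to[0,\pi/2]$, for some $n\ge N$, such that
\begin{itemize}
\item[(C1)] $\theta(v)=\pi/2$ if all the letters of $v$ are equal;
\item[(C2)] $\theta(v)=0$ unless the last $N$ letters of $v$ are equal.
\end{itemize}
Writing $v.a$ for the image of $v$ under $a$, the {\bf energy} of $\theta$
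is
\[
\max_{a\in A}\ \sum_{v\in X^n}\big(\theta(v)-\theta(v.a)\big)^2 .
\]

\begin{maintheorem}[Cutoffs and amenability]\label{T:tool}
  A triangular automaton with cutoffs of arbitrarily small energy generates
  an amenable group.
\end{maintheorem}

For linear activity, the logarithmic cutoff familiar from $\mathbb Z^2$ has
energy $O(1/\log n)$, and Theorem~\ref{T:main} follows. We obtain
amenability only, and do not recover the entropy estimate through which it
was first proved.

The other ingredients also have precedents. The triangular form comes from
the cycle structure found by \citet{Sidki00} and the collapsing of levels
used by \citet{AAV}. Lemma~\ref{L:loop} uses directed automorphisms like
those of \citet{BKN}, and takes the place of the amenability of groups of
germs in \citet{JNS}. The energy bound is a finite-level form of the
recurrence used in the latter paper. Comparing product measures by their
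affinity goes back to \citet{Kakutani}. In related work,
\citet{Brieussel} describes F{\o}lner sets of certain directed groups in
terms of sections, and \citet{SZ} derive isoperimetric bounds from
resistance estimates on Schreier graphs.

\paragraph{Organization.}
Section~\ref{s:automata} puts automata in triangular form.
Section~\ref{s:affinity} recalls Reiter's criterion and gives two product
formulas for random automorphisms. Theorem~\ref{T:tool} is proved in
Section~\ref{s:cutoffs}, and Theorem~\ref{T:main} in
Section~\ref{s:linear}.

\section{Automata and their triangular form}\label{s:automata}

\paragraph{Basic definitions.}
Let $X=\{0,\dots,m-1\}$, let $\tree_m$ be the rooted tree of finite words
over $X$, and let $\Gamma=\Aut(\tree_m)$, acting on the right. The
{\bf section} of $g\in\Gamma$ at a word $v$ is the element $g|_v\in\Gamma$
defined by $(vw).g=(v.g)(w.g|_v)$ for all words $w$. Thus
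\begin{equation}\label{e:sections}
  g|_{vw}=(g|_v)|_w,\qquad (gh)|_v=g|_v\,h|_{v.g},\qquad
  g^{-1}|_{v.g}=(g|_v)^{-1}.
\end{equation}
We say that $g$ has a {\bf loop} at the letter $x$ if $g|_x=g$.

An {\bf automaton} is a finite set $A\subset\Gamma$ closed under taking
sections. Its elements are called {\bf states}, and we always include the
identity $\id$ among them. It has (at most) {\bf linear activity} if there
is $C\ge1$ such that
\begin{equation}\label{e:activity}
  \#\{v\in X^n : a|_v\ne\id\}\le C(n+1)
  \qquad\text{for all } a\in A,\ n\ge0 .
\end{equation}

\paragraph{Ordering the states.}
An automaton is {\bf triangular} if it has a linear order, with least
element $\id$, such that
\begin{itemize}
\item[(T1)] $a|_x\le a$ for every state $a$ and letter $x$;
\item[(T2)] every state $a\ne\id$ has a loop at no more than one letter.
\end{itemize}
In the example above the order is $\id<b<a$.

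\begin{lemma}\label{L:triangular}
  A group generated by an automaton of linear activity is isomorphic to one
  generated by a triangular automaton of linear activity.
\end{lemma}

\begin{proof}
  Call a nonempty word $w$ a return word of $a$ if $a|_w=a$. A state
  $a\ne\id$ has at most one return word of each length $r$. Indeed,
  concatenating two such words would give $2^j$ return words of length
  $jr$, contradicting \eqref{e:activity}.

  Choose $k$ so that every state that has a return word has one of length
  $k$; a common multiple of lengths will do. Reading words in blocks of $k$
  letters embeds $\Aut(\tree_m)$ in $\Aut(\tree_{m^k})$, compatibly with
  sections, and preserves linear activity. After replacing $X$ by $X^k$, we
  may therefore assume that every state with a return word has a loop.

  Uniqueness of return words gives (T2). Suppose that $b=a|_u$ and
  $a=b|_v$ for distinct states $a,b$. Then $a\ne\id$, and $uv$ is a return
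  word of $a$, so $a$ has a loop at some letter $x$. By uniqueness, $uv$ is
  a power of $x$. Hence $b=a$, a contradiction. So the relation ``is a
  section of'' is a partial order on $A$, in which $\id$ is minimal. Extend
  it to a linear order starting with $\id$.
\end{proof}

\begin{lemma}[Long runs]\label{L:runs}
  Let $A$ be a triangular automaton with $N$ states and let $a\in A$.
  Suppose that $v$ ends with $r\ge N$ copies of a letter $x$. Then
  $t=a|_v$ has a loop at $x$, and $v.a$ ends with $r-N+1$ copies of $x.t$.
\end{lemma}

\begin{proof}
  Write $v=ux^r$ and $t_j=a|_{ux^j}$ for $j\ge0$. Then
  $t_{j+1}=t_j|_x\le t_j$, and once equality occurs it persists. There are
  at most $N-1$ strict decreases, so $t_j=t$ for all $j\ge N-1$. Finally,
  for $0\le j<r$ the letter of $v.a$ in position $|u|+j+1$ is $x.t_j$.
\end{proof}

\section{Affinity and random automorphisms}\label{s:affinity}

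All measures below are finitely supported probability measures. If $g$ has
law $\mu$ on $\Gamma$ and $a\in\Gamma$, then $\mu a$ denotes the law of
$ga$. The (Hellinger) {\bf affinity} of two measures on the same set is
\[
\rho(\mu,\nu)=\sum_g\sqrt{\mu(g)\nu(g)} .
\]
Clearly $\rho(\mu,\mu)=1$, and the affinity of two product measures is the
product of the affinities of their factors. Also, for
$\varphi,\psi\in[0,\pi/2]$, the Cauchy--Schwarz inequality at each point
$g$ gives
\begin{multline}\label{e:mix}
  \rho\big((\cos^2\varphi)\,\mu+(\sin^2\varphi)\,\nu,\
           (\cos^2\psi)\,\mu'+(\sin^2\psi)\,\nu'\big)\\
  \ge \cos\varphi\cos\psi\;\rho(\mu,\mu')
     +\sin\varphi\sin\psi\;\rho(\nu,\nu').
\end{multline}

The only outside result we use is the classical equivalence of the
following conditions, for a group $G$ generated by a finite set $A$
\citep[see][]{Paterson}.
\begin{itemize}
\item $G$ is amenable.
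\item (F{\o}lner) For every $\eps>0$ there is a finite nonempty
  $F\subset G$ with $\#(Fa\cap F)\ge(1-\eps)\#F$ for all $a\in A$.
\item (Reiter) For every $\eps>0$ there is a measure $\mu$ on $G$ with
  $\|\mu a-\mu\|_1\le\eps$ for all $a\in A$.
\end{itemize}
It does no harm to let the measure live on a larger group.

\begin{lemma}\label{L:reiter}
  A finite set $A\subset\Gamma$ generates an amenable group $G$ if and only
  if for every $\eps>0$ there is a measure $\mu$ on $\Gamma$ with
  $\rho(\mu a,\mu)\ge1-\eps$ for all $a\in A$.
\end{lemma}

\begin{proof}
  If $G$ is amenable, take $\mu$ uniform on a F{\o}lner set. Conversely,
  $\rho(\mu a,\mu)\ge1-\eps$ implies
  \[
  \|\mu a-\mu\|_1\le\|\sqrt{\mu a}-\sqrt\mu\|_2\,
  \|\sqrt{\mu a}+\sqrt\mu\|_2\le2\sqrt{2\eps}.
  \]
  Choose a representative $r$ of each coset $rG$ in $\Gamma$, and define a
  map $\Gamma\to G$ by $rg\mapsto g$. It commutes with right multiplication
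  by $G$, and pushing forward does not increase $\ell^1$ distances. So the
  images of the measures $\mu$ verify Reiter's condition.
\end{proof}

\subsection*{Two product formulas}

In both of the following constructions the sections of a random
automorphism are independent. We index each section by the vertex to which
its subtree is sent.

\begin{lemma}[Sections at a level]\label{L:level}
  Given measures $\mu_v$ on $\Gamma$ for $v\in X^n$, there is a measure
  $\mu$ on $\Gamma$ such that for all $a\in\Gamma$,
  \[
  \rho(\mu a,\mu)=\prod_{v\in X^n}\rho\big(\mu_v\,a|_v,\ \mu_{v.a}\big).
  \]
\end{lemma}

\begin{proof}
  Let $W$ be the finite group of permutations of $X^n$ induced by $\Gamma$.
  Encode $g\in\Gamma$ by its permutation $\sigma\in W$ and the sections
  $h_v=g|_{v.\sigma^{-1}}$, $v\in X^n$. This is a bijection
  $\Gamma\to W\times\Gamma^{X^n}$. Let $\mu$ be the law under which these
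  coordinates are independent, $\sigma$ is uniform, and $h_v$ has law
  $\mu_v$.

  By \eqref{e:sections}, passing from $g$ to $ga$ multiplies $\sigma$ by a
  fixed element of $W$ and puts $h_v\,a|_v$ in coordinate $v.a$. So $\mu a$
  is again a product measure. Its first factor is uniform, and its factor
  in coordinate $v.a$ is $\mu_v\,a|_v$. Now multiply the affinities of the
  factors.
\end{proof}

\begin{lemma}[Sections along a loop]\label{L:loop}
  Given a measure $\alpha$ on $\Gamma$, there are measures $\beta_x$ on
  $\Gamma$ for $x\in X$ such that whenever $t\in\Gamma$ has a loop at $x$,
  \[
  \rho(\beta_x t,\ \beta_{x.t})
  =\prod_{y\in X\setminus\{x\}}\rho\big(\alpha\,t|_y,\ \alpha\big).
  \]
\end{lemma}

\begin{proof}
  Let $D_x=\{g\in\Gamma: 0.g=x,\ g|_0=g\}$. Encode $g\in D_x$ by its
  permutation $\sigma$ of $X$, which sends $0$ to $x$, and the sections
  $h_y=g|_{y.\sigma^{-1}}$, $y\ne x$. Every choice of these data comes from
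  exactly one $g\in D_x$, namely the one given for $k\ge0$, letters
  $z\ne0$ and words $w$ by
  \[
  0^k.g=x^k,\qquad (0^kzw).g=x^k\,(z.\sigma)\,(w.h_{z.\sigma}).
  \]
  Let $\beta_x$ be the law on $D_x$ under which the coordinates are
  independent, $\sigma$ is uniform subject to $0.\sigma=x$, and each $h_y$
  has law $\alpha$.

  Let $g$ have law $\beta_x$ and let $t|_x=t$. Then
  $(gt)|_0=g|_0\,t|_x=gt$, so $gt\in D_{x.t}$. The permutation of $gt$ is
  uniform among those sending $0$ to $x.t$, and its coordinate at $y.t$ is
  $h_y\,t|_y$. These are independent, so again we multiply the affinities
  of the factors.
\end{proof}

\section{From cutoffs to amenability}\label{s:cutoffs}

We add the states one at a time. Induction gives a measure $\alpha$ that is
almost invariant under all states but the largest, while the measures
$\beta_x$ handle every state that is following a loop. The cutoff
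interpolates between the two.

\begin{proof}[Proof of Theorem~\ref{T:tool}]
  We use induction on the number $N$ of states of $A$, the case $N=1$ being
  trivial. Let $s\ne\id$ be the largest state. Then $A'=A\setminus\{s\}$ is
  a triangular automaton, and a cutoff for $A$ is a cutoff for $A'$ of no
  greater energy. So $A'$ generates an amenable group.

  Fix $\eps\in(0,1)$ and a cutoff $\theta:X^n\to[0,\pi/2]$ for $A$ of
  energy at most $\eps$. With $n$ now fixed, choose $\lambda\in(0,1)$ such
  that $\lambda^{m^{n+1}}\ge1-\eps$. By Lemma~\ref{L:reiter} there is a
  measure $\alpha$ with
  \begin{equation}\label{e:alpha}
    \rho(\alpha t,\alpha)\ge\lambda\qquad\text{for all }t\in A'.
  \end{equation}
  Take the measures $\beta_x$ given by Lemma~\ref{L:loop}. If $t\in A$ has
  a loop at $x$, then $t|_y\in A'$ for all letters $y\ne x$, by (T1) if
  $t\ne s$ and by (T2) if $t=s$. Hence
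  \begin{equation}\label{e:beta}
    \rho(\beta_xt,\beta_{x.t})\ge\lambda^{m-1}
    \qquad\text{for all $t\in A$ with a loop at $x$.}
  \end{equation}
  For $v\in X^n$, let $e(v)$ be the last letter of $v$, and put
  \[
  \mu_v=\big(\cos^2\theta(v)\big)\,\alpha
       +\big(\sin^2\theta(v)\big)\,\beta_{e(v)} .
  \]

  Let $a\in A$, $v\in X^n$ and $t=a|_v$. We make two observations.
  \begin{itemize}
  \item If $\cos\theta(v)\ne0$, then $v$ contains two different letters, by
    (C1). By (T1), $t=s$ would force $a=s$ and a loop of $s$ at every
    letter of $v$, contrary to (T2). So $t\in A'$, and \eqref{e:alpha}
    gives $\rho(\alpha t,\alpha)\ge\lambda^m$.
  \item If $\sin\theta(v)\ne0$, then $v$ ends with $N$ copies of $x=e(v)$,
    by (C2). By Lemma~\ref{L:runs}, $t$ has a loop at $x$ and $e(v.a)=x.t$.
    So \eqref{e:beta} gives
    $\rho(\beta_{e(v)}t,\beta_{e(v.a)})\ge\lambda^m$.
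  \end{itemize}
  Inserting these in \eqref{e:mix}, we find that in all cases
  \begin{align*}
  \rho(\mu_vt,\mu_{v.a})
  &\ge\lambda^m\big(\cos\theta(v)\cos\theta(v.a)
                   +\sin\theta(v)\sin\theta(v.a)\big)\\
  &=\lambda^m\cos\big(\theta(v)-\theta(v.a)\big).
  \end{align*}
  The measure $\mu$ of Lemma~\ref{L:level} therefore satisfies, for every
  $a\in A$,
  \[
  \rho(\mu a,\mu)\ge\lambda^{m^{n+1}}\prod_{v\in X^n}
  \cos\big(\theta(v)-\theta(v.a)\big)\ge(1-\eps)(1-\eps/2).
  \]
  The last step uses $\prod c_v\ge1-\sum(1-c_v)$ for $c_v\in[0,1]$, and
  $1-\cos d\le d^2/2$. As $\eps$ was arbitrary, Lemma~\ref{L:reiter} shows
  that $A$ generates an amenable group.
\end{proof}

\section{Linear activity and the proof of the main theorem}
\label{s:linear}

Let $A$ be a triangular automaton with $N$ states that satisfies
\eqref{e:activity}. For $v\in X^n$, let $\ell(v)\in\{0,\dots,n-1\}$ be the
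number of letters that remain when the final run of equal letters of $v$ is
deleted. A state changes $\ell$ only slightly, and only on few words.

\begin{lemma}\label{L:ell}
  For $a\in A$ and $n\ge1$ the following hold.
  \begin{enumerate}
  \item[(a)] $|\ell(v.a)-\ell(v)|\le N$ for all $v\in X^n$.
  \item[(b)] For each $k\ge0$, at most $Cm^2(k+1)$ words $v\in X^n$ have
    $\ell(v)=k$ and $\ell(v.a)\ne k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{L:runs}, applying $a$ shortens the final run by at most $N$
  letters; for runs shorter than $N$ this is trivial. By
  \eqref{e:sections}, the inverses of the states also form a triangular
  automaton with $N$ states, so the same holds for $a^{-1}$. This proves
  (a).

  For (b), note that only $m$ words have $\ell(v)=0$. If $\ell(v)=k\ge1$,
  then $v=uyx^{n-k}$ with $u\in X^{k-1}$ and letters $y\ne x$. If
  $a|_u=\id$, then $v.a=(u.a)yx^{n-k}$, so $\ell(v.a)=k$. By
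  \eqref{e:activity} this leaves at most $Ck$ choices of $u$, and there are
  at most $m^2$ choices of $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  By Lemma~\ref{L:triangular} we may assume that the group is generated by
  an automaton $A$ as above. For $n\ge N+2$ and $v\in X^n$, set
  \[
  \theta(v)=\frac\pi2\,\max\left\{0,\
  1-\frac{\log(1+\ell(v))}{\log(n-N)}\right\}.
  \]
  This is a cutoff, since $\ell(v)=0$ when all letters of $v$ are equal,
  and $\ell(v)>n-N$ when its last $N$ letters are not all equal.

  Let $a\in A$, and write $k=\ell(v)$ and $k'=\ell(v.a)$. By
  Lemma~\ref{L:ell}(a),
  \[
  |\log(1+k)-\log(1+k')|\le\frac{N}{1+\min(k,k')}\le\frac{N(N+1)}{k+1}.
  \]
  Words with $k'=k$ contribute nothing to the energy. Counting the others
  by Lemma~\ref{L:ell}(b), we get
  \begin{align*}
  \sum_{v\in X^n}\big(\theta(v)-\theta(v.a)\big)^2
  &\le\left(\frac{\pi N(N+1)}{2\log(n-N)}\right)^2\
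  \sum_{k=0}^{n-1}\frac{Cm^2(k+1)}{(k+1)^2}\\
  &=O\!\left(\frac1{\log n}\right).
  \end{align*}
  The energy thus tends to $0$ as $n\to\infty$, and Theorem~\ref{T:tool}
  applies.
\end{proof}

\end{document}
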